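\documentclass[11pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title{Sharp Full-Chord Buffon Discrepancy and the Gain from Bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

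\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that in every planar convex body the least Buffon discrepancy of a union of full chords of total length $L$ has order exactly $\log L$. Korsky had proved an $O((\log L)^{3/2})$ upper bound for piecewise $C^2$ boundaries and a logarithmic lower bound in the disk. Our upper bound comes from a general fact: every probability measure on the unit square admits $N$ points with star discrepancy $O(\log N/N)$. We then allow the chords to bend. This lowers the discrepancy to $O(\log\log L)$ in every convex body, and to $O(1)$ in polygons and in bodies with doubling curvature measure, which include all smooth positively curved bodies.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a convex body, that is, a compact convex set with nonempty interior. No boundary regularity is assumed. A finite union $S\subset\Omega$ of $C^1$ arcs has length $L(S)=\cH^1(S)$ and \emph{Buffon discrepancy}
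\[
 \disc_\Omega(S):=\operatorname*{ess\,sup}_{\ell}
 \left|\#(\ell\cap S)-\frac{2L(S)}{\pi|\Omega|}\cdot\cH^1(\ell\cap\Omega)\right|,
\]
where lines $\ell$ carry the motion-invariant measure. The intersection of $\Omega$ with a line is a \emph{full chord}, and a finite union of these is a \emph{full-chord construction}.

Steinerberger~\cite{Steinerberger} introduced this quantity. He obtained $O(L^{1/3})$ in every convex body using full chords, and $O(1)$ in the disk using concentric circles. He asked whether bounded discrepancy is always attainable, and whether the restriction to full chords changes the problem. Korsky improved the general bound to $O(L^{1/5}(\log L)^{2/5})$ in~\cite{KorskyShift}. In~\cite{Korsky} he encoded chords by their pairs of endpoints, and proved an upper bound $O((\log L)^{3/2})$ for piecewise $C^2$ boundaries and a full-chord lower bound $\Omega(\log L)$ for the disk. He suggested there that the upper bound might be lowered to $O(\log L)$. Our first two theorems settle the full-chord problem.

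\begin{theorem}[Upper bound for full chords]\label{thm:upper}
There is an absolute constant $C$ such that, for every convex body $\Omega$ and all $L\ge L_0(\Omega)$, some full-chord construction $S$ has $L(S)=L$ and
\[
 \disc_\Omega(S)\le C\log L.
\]
\end{theorem}

\begin{theorem}[Lower bound for full chords]\label{thm:lower}
There is an absolute constant $c>0$ such that, for every convex body $\Omega$, every full-chord construction $S$ with $L(S)\ge L_0(\Omega)$ has
\[
 \disc_\Omega(S)\ge c\log L(S).
\]
\end{theorem}

Without the restriction, every body admits exponentially smaller discrepancy.

\begin{theorem}[Unrestricted upper bound]\label{thm:loglog}
For every convex body $\Omega$ and all large $L$, some finite union $S\subset\Omega$ of line segments has $L(S)=L$ and
\[
 \disc_\Omega(S)\le C_\Omega\log\log L.
\]
\end{theorem}

The \emph{curvature measure} $\tau$ assigns to a boundary arc the angle through which the tangent turns along it. It is \emph{doubling} if $\tau(2I)\le C_\Omega\tau(I)$ for all arclength intervals $I$, where $2I$ is the concentric interval of twice the length. This holds for $C^2$ boundaries with positive curvature, for real-analytic boundaries, and for $\ell^p$ balls with $1<p<\infty$.

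\begin{theorem}[Bounded discrepancy]\label{thm:bounded}
Suppose that $\Omega$ is a convex polygon or has doubling curvature measure. For all large $L$, some finite union $S\subset\Omega$ of line segments has $L(S)=L$ and $\disc_\Omega(S)\le C_\Omega$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:lower} and~\ref{thm:loglog} answer the second question above affirmatively for every body. Theorem~\ref{thm:bounded} answers the first for the stated classes. We do not prove bounded discrepancy for all convex bodies.
\end{remark}

We use the endpoint-pair formulation of~\cite{Korsky}, and the proof of Theorem~\ref{thm:lower} adapts the disk argument given there. The new ingredients are a rounding lemma, which replaces the theorem of Aistleitner--Bilyk--Nikolov~\cite{ABN}, and a way of bending all the chords between two suitable boundary arcs so that their joint error is bounded.

\section{Discrepancy Inputs}

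For functions on an interval, write $f\preceq g$ if $g-f$ is nondecreasing. A \emph{chain} is a sequence $0=F_0\preceq F_1\preceq\dots\preceq F_K$. A \emph{$D$-rounding} of it is a chain of integer-valued functions $F'_k$ with $|F'_k-F_k|\le D$ for all $k$.

\begin{lemma}[Rounding a chain]\label{lem:round}
Let $(F_k)$ be a chain, and let $F'_K$ be nondecreasing and integer-valued with $|F'_K-F_K|\le D_0$.
\begin{enumerate}[label=(\alph*),nosep]
\item $F'_K$ extends to a $(D_0+\frac12\lceil\log_2K\rceil)$-rounding. This rounding is exact at every point where $F'_K=F_K$ and all the $F_k$ are integers.
\item If $F_{k-m}\preceq\frac12F_k$ for $m<k\le K$, then $F'_K$ extends to a $(D_0+1+\frac12\lceil\log_2m\rceil)$-rounding.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\preceq g\preceq h$ and that integer-valued functions $f'\preceq h'$ have been chosen. The increments of $g-f$ lie between $0$ and those of $h-f$. Hence $g-f=\phi\circ(h-f)$ for a nondecreasing $1$-Lipschitz function $\phi:\R\to\R$. Put
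\[
 g':=f'+\bigl\lfloor\phi(h'-f')+\tfrac12\bigr\rfloor.
\]
On the integers, $n\mapsto\lfloor\phi(n)+\frac12\rfloor$ has increments $0$ or $1$, so $f'\preceq g'\preceq h'$. At each point,
\begin{equation}\label{eq:step}
 g'-g=(1-\vartheta)(f'-f)+\vartheta(h'-h)+e,
 \qquad 0\le\vartheta\le1,\quad |e|\le\tfrac12,
\end{equation}
where $\vartheta$ is a difference quotient of $\phi$.

For (a), start with $F'_0=0$ and $F'_K$ and bisect the range of indices repeatedly. There are $\lceil\log_2K\rceil$ generations, and by \eqref{eq:step} each adds at most $\frac12$ to the error. Exactness also follows from \eqref{eq:step}.

For (b), first use the step with $(f,g,h)=(0,F_{k-m},F_k)$ for $k=K,K-m,\dots$. Here $\phi$ can be taken $\frac12$-Lipschitz, so $\vartheta\le\frac12$ and the errors never exceed $D_0+1$. Fill the remaining gaps by bisection.
\end{proof}

Since $0\preceq F'_k\preceq F'_K$, each $F'_k$ is constant wherever $F'_K$ is constant.

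\begin{theorem}[Star discrepancy for arbitrary planar measures]\label{thm:star}
For every Borel probability measure $\nu$ on $[0,1]^2$ and every $N\ge1$, there are $z_1,\dots,z_N\in[0,1]^2$ such that every rectangle $R=[0,x]\times[0,y]$ satisfies
\[
 \bigl|\#\{i:z_i\in R\}-N\nu(R)\bigr|\le\tfrac12\log_2N+2.
\]
\end{theorem}

\begin{proof}
Write $N\nu=\nu_1+\dots+\nu_N$, where $\nu_i$ is a probability measure on $[x_{i-1},x_i]\times[0,1]$ and $0=x_0\le\dots\le x_N=1$. Mass on a vertical line may be shared among several $\nu_i$. Apply Lemma~\ref{lem:round}(a) on $\R$ to
\[
 F_k(y)=\sum_{i\le k}\nu_i\bigl([0,1]\times(-\infty,y]\bigr),
 \qquad F'_N=\lfloor F_N+\tfrac12\rfloor.
\]
The rounding is right-continuous, and it is exact for $y<0$ and for $y\ge1$. So $F'_i-F'_{i-1}=\one_{[y_i,\infty)}$ for some $y_i\in[0,1]$. Put $z_i=(x_i,y_i)$.

Given $R$, let $k$ be the number of $i\ge1$ with $x_i\le x$. Then $R$ contains $F'_k(y)$ of the points, and $0\le N\nu(R)-F_k(y)\le1$. The error is therefore at most $\frac32+\frac12\lceil\log_2N\rceil$.
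\end{proof}

\begin{remark}
The bisection resembles the van der Corput construction. The best earlier bound we know of is $O((\log N)^{3/2})$, from~\cite{ABN}, where it is asked whether some measure is harder to approximate than Lebesgue measure; see also~\cite{Maga}. Ullrich~\cite{Ullrich} found harder measures in dimensions $d\ge3$. Theorems~\ref{thm:star} and~\ref{thm:schmidt} show that in the plane the worst order is that of Lebesgue measure. The method of~\cite{ABN} passes through combinatorial discrepancy, for which the exponent $3/2$ is sharp~\cite{Wei}. Our points, in contrast, need not lie in the support of $\nu$.
\end{remark}

We quote two classical results.

\begin{theorem}[Schmidt~\cite{Schmidt}]\label{thm:schmidt}
There is $c_S>0$ such that, for every set $P$ of $n\ge2$ points in an axis-parallel square $Q$, some axis-parallel rectangle $R\subset Q$ has $\bigl|\#(P\cap R)-n|R|/|Q|\bigr|\ge c_S\log n$.
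\end{theorem}

\begin{theorem}[Borell~\cite{Borell}]\label{thm:borell}
Let $\nu$ have density $f>0$ on a convex set $U\subset\R^2$, with $f^{-1/2}$ convex. For nonempty convex $X,Y\subset U$ and $0\le s\le1$,
\[
 \nu\bigl((1-s)X+sY\bigr)\ge\min\{\nu(X),\nu(Y)\}.
\]
\end{theorem}

\section{Endpoint-Pair Space}

After a dilation, which preserves discrepancy, we may assume that $\Omega$ has perimeter $1$. Let $\lambda$ be the invariant measure on the lines meeting $\Omega$, normalized so that $\int\#(\ell\cap S)\,d\lambda=2L(S)$. Then $\lambda$ is a probability measure, and $\int\cH^1(\ell\cap\Omega)\,d\lambda=\pi|\Omega|$. Let $\cX_\ell$ be the set of lines meeting the chord $\ell\cap\Omega$, and put
\[
 \kappa:=\frac{L}{\pi|\Omega|},\qquad \mu:=\kappa\lambda,\qquad
 E_\kappa(S):=\operatorname*{ess\,sup}_\ell\bigl|\#(\ell\cap S)-\mu(\cX_\ell)\bigr|.
\]
Since $\mu(\cX_\ell)=2\kappa\cH^1(\ell\cap\Omega)$, we have $\disc_\Omega(S)=E_\kappa(S)$ whenever $L(S)=L$.

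Let $\Gamma:\R\to\partial\Omega$ be a positively oriented, $1$-periodic arclength parametrization, and let $\theta$ be its nondecreasing tangent angle. For $u<v<u+1$, let $t(u,v)$ and $\psi(u,v)$ be the length and the direction of $\Gamma(v)-\Gamma(u)$. The angles between this chord and the boundary are
\[
 \alpha:=\psi-\theta(u)\in[0,\pi],\qquad \beta:=\theta(v)-\psi\in[0,\pi].
\]
We use the standard facts $t\ge c_\Omega\dist(v-u,\Z)$ and, almost everywhere,
\begin{equation}\label{eq:density}
 \partial_u\psi=\frac{\sin\alpha}{t},\qquad
 \partial_v\psi=\frac{\sin\beta}{t},\qquad
 d\lambda=\sin\alpha\,du\,d\psi=\frac{\sin\alpha\sin\beta}{t}\,du\,dv.
\end{equation}
The last formula lets us regard $\lambda$ and $\mu$ as measures on pairs. Almost every line is represented exactly once in the triangle $0<u<v<1$.

A pair is \emph{degenerate} if the segment joining its two points lies in $\partial\Omega$. Degenerate pairs form a $\lambda$-null set, and every other pair determines a full chord. Two generic chords cross exactly when their endpoints interlace. So if $\ell$ has endpoints $A<B$ in $(0,1)$, then in the triangle $\cX_\ell$ agrees, up to a null set, with
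\begin{equation}\label{eq:cross}
 \bigl((0,A)\times(A,B)\bigr)\cup\bigl((A,B)\times(B,1)\bigr).
\end{equation}

\begin{lemma}[Length correction]\label{lem:length}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Every $S$ satisfies $|L(S)-L|\le\frac12E_\kappa(S)$.
\item Every $s\ge0$ is the total length of at most $4s+1$ full chords, which can be chosen to avoid any given finite set of lines.
\item Let $E(\kappa)\ge1$ be nondecreasing and $o(\kappa)$. Suppose that for all large $\kappa$ some finite union of segments has $E_\kappa\le E(\kappa)$. Then for all large $L$ some such union has length $L$ and discrepancy at most $C_\Omega E(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate $\#(\ell\cap S)-\mu(\cX_\ell)$ against $\lambda$.

For (b), the lines meeting the interior of $\Omega$ form a surface that stays connected when finitely many points are removed. Chord length is continuous on it, with infimum $0$ and supremum $\operatorname{diam}\Omega\ge1/\pi>1/4$. So every length in $(0,1/4]$ is attained by infinitely many chords.

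For (c), take the set given for $\kappa'=\kappa-E(\kappa)/(2\pi|\Omega|)$. By (a), its length lies in $[L-E(\kappa),L]$. Complete it using (b). Each added chord changes an intersection count by at most $1$, and passing from $\kappa'$ to $\kappa$ changes the target by at most $\kappa-\kappa'$.
\end{proof}

\section{The Logarithmic Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:star} to $\lambda$ on the triangle, with $N=\lceil\kappa\rceil$. The marginals of $\lambda$ are continuous. After a small perturbation we may therefore assume that the $2N$ coordinates are distinct points of $(0,1)$, and that every axis-parallel rectangle has counting error at most
\[
 \Delta:=2\log_2N+12.
\]
Discard the points with $u>v$, which never lie in a set \eqref{eq:cross}, and also the degenerate pairs. Let $S$ be the union of the remaining chords.

Fix a generic line $\ell$. A degenerate pair in \eqref{eq:cross} lies on a maximal boundary segment $\Sigma$ containing an endpoint of $\ell$, and there are at most two such segments. The pairs with both points on $\Sigma$ fill at most four $\lambda$-null rectangles. So the discarded points affect the count by at most $8\Delta$, and
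\[
 E_\kappa(S)\le2\Delta+8\Delta+1=:E.
\]

By Lemma~\ref{lem:length}(a), $|L(S)-L|\le E/2$. Some fixed rectangle of positive $\lambda$-measure consists of nondegenerate pairs with $t>1/4$. Thus for large $L$ the set $S$ has at least $c_\Omega L$ chords longer than $1/4$. If $L(S)>L$, remove such chords until the length first drops to $L$ or below; this takes at most $2E+1$ removals. In either case the deficit is now at most $E/2$, and Lemma~\ref{lem:length}(b) fills it with at most $2E+1$ chords. The result has length $L$ and discrepancy at most $5E+2$. Finally, $\log N\sim\log L$.
\end{proof}

\section{The Logarithmic Lower Bound}

As in~\cite{Korsky}, we recover rectangle counts from four crossing counts and apply Schmidt's theorem on a small square. Monotonicity of $\theta$ takes the place of smoothness.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be a full-chord construction with length $L$ and discrepancy $D$. We may assume $D\le\log\kappa$. Fix a compact rectangle $I_0\times J_0$ of nondegenerate pairs in the triangle. On it, $t$, $\sin\alpha$ and $\sin\beta$ are bounded below, and $t$ and $\psi$ are Lipschitz.

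Put $r=\kappa^{-1/3}$. The total increase of $\theta$ over a period is $2\pi$. By pigeonholing, there are intervals $I$ and $J$ of length $r$, in the interiors of $I_0$ and $J_0$, on each of which $\theta$ varies by $O_\Omega(r)$. By \eqref{eq:density}, the density of $\lambda$ on $I\times J$ is $\rho_0+O_\Omega(r)$ for some number $\rho_0\ge c_\Omega$. Hence every rectangle $R\subset I\times J$ satisfies
\begin{equation}\label{eq:flat}
 \mu(R)=\kappa\rho_0|R|+O_\Omega(\kappa r^3)=\kappa\rho_0|R|+O_\Omega(1).
\end{equation}

Let $P$ be the set of endpoint pairs of $S$, and let $X(A,B)$ count the chords of $S$ with exactly one endpoint in $(A,B)$. For generic $a<b$ in $I_0$ and $c<d$ in $J_0$, and $R=(a,b)\times(c,d)$,
\[
 2\,\#(P\cap R)=X(a,c)+X(b,d)-X(b,c)-X(a,d).
\]
Indeed, a pair in $R$ contributes $2$ to the right side and any other pair contributes $0$. The same identity holds for $\mu$. Thus $|\#(P\cap R)-\mu(R)|\le2D$ for almost every such $R$, and by approximation for every rectangle in $I\times J$.

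Let $n=\#(P\cap(I\times J))$. By \eqref{eq:flat}, $n=\rho_0\kappa^{1/3}+O_\Omega(\log\kappa)\ge\kappa^{1/4}$ for large $\kappa$, and
\[
 \bigl|\#(P\cap R)-n|R|/r^2\bigr|\le4D+O_\Omega(1)\qquad(R\subset I\times J).
\]
Theorem~\ref{thm:schmidt} now gives $D\ge\frac{c_S}{16}\log\kappa-O_\Omega(1)$.
\end{proof}

\section{Bending the Chords of a Cell}

A \emph{cell} is a product $Q=I\times J$ of compact intervals lying in the strip $u\le v\le u+1$. We identify $I$ and $J$ with boundary arcs, and write $\ell\in Q$ if $\ell$ joins them. We will replace the chords of a cell by a one-parameter family of convex arcs, much as Steinerberger's circles~\cite{Steinerberger} serve the whole disk.

There are two consistent ways to call one side of each chord of $Q$ its \emph{upper} side. Having chosen one, parametrize $I$ and $J$ by coordinates $p$ and $q$ that increase upward, with lower endpoints $p_0$ and $q_0$. A chord $(p,q)$ is \emph{admissible} if it avoids the upper endpoints and differs from $(p_0,q_0)$. We identify a nondegenerate chord with any affine function that vanishes on it and is positive above it. For a measure $\nu$ on $Q$, put
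\[
 T(p,q):=\nu\{(p',q'):p'\ge p,\ q'\ge q\}.
\]

\begin{definition}
An absolutely continuous finite measure $\nu$ on $Q$ is \emph{sweepable} if the upper side can be chosen so that the following hold. The two lower endpoints are distinct, and all admissible chords are nondegenerate. Moreover, every convex combination $g$ of admissible chords $g_1,\dots,g_r$ is a chord of $Q$ with $T(g)\ge\min_iT(g_i)$.
\end{definition}

A finite set is \emph{$D$-close} to a measure on an interval if its counting measure differs from that measure by at most $D$ on every subinterval.

\begin{lemma}[Sweeping]\label{lem:sweep}
Let $\nu$ be sweepable and $D\ge1$. Let $p_1>\dots>p_n$ and $q_1>\dots>q_n$ be interior points of $I$ and $J$ that are $D$-close to the two marginals of $\nu$. There are polygonal arcs $\gamma_i\subset\Omega$ from $p_i$ to $q_i$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item almost every $\ell\notin Q$ meets $\gamma_i$ exactly as often as it meets the chord $(p_i,q_i)$;
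\item almost every $\ell\in Q$ satisfies $\sum_i\#(\ell\cap\gamma_i)=\nu(\cX_\ell)+O(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $T(p_i,q_0)$ and $T(p_0,q_i)$ lie in $[i-D,i+D]$. The function $T$ is uniformly continuous and vanishes on the upper edges of $Q$. So there is a finite set $\cF_i$ of interior points of $Q$ such that each $\ell\in Q$ with $T(\ell)>1$ lies strictly below some $g\in\cF_i$ with $T(g)\ge T(\ell)-1$. Let
\[
 U_i:=\{(p_i,q_0),(p_0,q_i)\}\cup\{(p,q)\in\cF_i:\ p<p_i,\ q<q_i,\ T(p,q)\ge i-D\},
\]
and let $C_i:=\{z\in\Omega:g(z)\ge0\text{ for all }g\in U_i\}$. The boundary of this convex body consists of the upper boundary arc $\Lambda_i$ of $\Omega$ between $p_i$ and $q_i$, together with a polygonal arc $\gamma_i$.

A generic line meets $\partial C_i$ twice or not at all. It therefore meets $\gamma_i$ once if it has one endpoint on $\Lambda_i$, and not at all if it has two. If it has none, it meets $\gamma_i$ twice or not at all according to whether it meets $C_i$.

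Suppose that $\ell\notin Q$ has no endpoint on $\Lambda_i$. It misses $I$ or $J$, so both its endpoints lie below $(p_0,q_i)$ or both lie below $(p_i,q_0)$. Hence it misses $C_i$. This proves (a).

For $\ell=(p,q)\in Q$, the same description gives
\begin{equation}\label{eq:count}
 \#(\ell\cap\gamma_i)=\one[p<p_i]+\one[q<q_i]-2\cdot\one[\ell\cap C_i=\varnothing].
\end{equation}
If $\ell$ misses $C_i$, then $\min_{g\in U_i}g<0$ on the segment $\ell\cap\Omega$. By the minimax theorem, some convex combination $g$ of $U_i$ is negative on the whole segment. So $\ell$ lies below $g$, and $T(\ell)\ge T(g)\ge i-D$.

Conversely, suppose $i<T(\ell)-D-1$. Then $i\le n$, and $\ell$ lies strictly below some $g\in\cF_i$ with $T(g)>i+D$. This inequality forces the endpoints of $g$ to lie below $p_i$ and $q_i$. So $g\in U_i$, and $\ell$ misses $C_i$.

Thus $\ell$ misses $T(\ell)+O(D)$ of the sets $C_i$. Summing \eqref{eq:count} gives
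\[
 T(p,q_0)+T(p_0,q)-2T(p,q)+O(D)=\nu(\cX_\ell)+O(D).\qedhere
\]
\end{proof}

In all applications we take the endpoints in \emph{general position}: they are distinct points of $\partial\Omega$, and none is an endpoint of a side of a cell. We also choose the sets $\cF_i$ disjoint from each other and from all other chords used. Then no line carries two segments, so lengths and intersection counts add.

Let $\eps>0$ be a small absolute constant, to be fixed in the next proof.

\begin{definition}
A cell $Q$ is \emph{regular} if its two arcs are disjoint and
\[
 m(Q):=\operatorname*{ess\,inf}_Q\min(\sin\alpha,\sin\beta)>0,
 \qquad \osc_Q\psi\le\eps\,m(Q).
\]
\end{definition}

Even on a regular cell, corners of the arcs can destroy the convexity needed for sweeping. We compensate by splitting the measure according to the slope of the boundary.

\begin{lemma}[Splitting a regular cell]\label{lem:split}
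If $Q$ is regular, then $\mu|_Q$ is the sum of two sweepable measures.
\end{lemma}

\begin{proof}
Write $m=m(Q)$, and move one chord of $Q$ to $[0,1]\times\{0\}$ by a similarity. The tangents to $I$ and $J$ make angles of sine at least $m/2$ with the horizontal. So both arcs are $(2/m)$-Lipschitz graphs over the vertical axis. Joining $(x,y)\in I$ to $(1,0)$ gives $|y|\le2\eps m(1+2|y|/m)$, whence $|y|\le\sigma:=4\eps m$. The same bound holds on $J$. After dividing the vertical coordinate by $\sigma$,
\[
 I=\{(\xi(p),p)\},\qquad J=\{(\eta(q),q)\},\qquad
 |p|,|q|\le1,\qquad |\xi|,|\xi'|,|\eta-1|,|\eta'|\le8\eps,
\]
with $\xi$ convex and $\eta$ concave.

The chords of $Q$ lie on lines $y=ax+b$ with $a=(q-p)/(\eta-\xi)$, so $|a|\le3$. They cross both arcs transversally, so admissible chords are nondegenerate. They form a convex quadrilateral in the $(a,b)$-plane, on which $\mu$ is a multiple of $(1+\sigma^2a^2)^{-3/2}\,da\,db$. Since $b=p-a\xi(p)=q-a\eta(q)$, the density of $\mu$ in $(p,q)$ is a multiple of
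\[
 \rho:=\frac{(1-a\xi'(p))(1-a\eta'(q))}{(1+\sigma^2a^2)^{3/2}\,(\eta(q)-\xi(p))}.
\]
Let $M$ be a large absolute constant, and take $\eps$ so small that $\delta:=M\eps$ is small. Write $2\rho=\rho_++\rho_-$, where
\[
 \rho_\pm:=\rho\cdot\bigl(1\pm M(\xi'(p)-\eta'(q))\bigr)=1+O(\delta).
\]
Reflection in the horizontal axis exchanges the roles of $\rho_+$ and $\rho_-$. It therefore suffices to show that the function $T$ of $\rho_+$ is log-concave in $(a,b)$. We may assume that $\xi$ and $\eta$ are smooth: extend them linearly and mollify, and note that log-concavity survives the pointwise limit.

Below, $C$ and the implied constants do not depend on $M$ or $\eps$. Differentiation gives $|\partial_p\rho|\le C(\eps+\xi'')$ and $|\partial_q\rho|\le C(\eps+|\eta''|)$. Hence, for large $M$,
\[
 \partial_p\rho_+\ge\tfrac M2\xi''-C\eps,\qquad
 \partial_q\rho_+\ge\tfrac M2|\eta''|-C\eps.
\]
Let $X,Y\le2$ be the distances from $p,q$ to the upper ends of their ranges. Then
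\begin{gather*}
 T=XY(1+O(\delta)),\quad T_p=-Y(1+O(\delta)),\quad
 T_q=-X(1+O(\delta)),\quad T_{pq}=1+O(\delta),\\
 T_{pp}\le Y\bigl(C\eps-\tfrac M2\xi''\bigr),\qquad
 T_{qq}\le X\bigl(C\eps-\tfrac M2|\eta''|\bigr).
\end{gather*}
Move $(a,b)$ along a straight line at constant speed, and denote derivatives by dots. Then $|\dot a|\le C(|\dot p|+|\dot q|)$, and differentiating $b=p-a\xi(p)=q-a\eta(q)$ twice gives
\[
 (1-a\xi')\ddot p=2\xi'\dot a\dot p+a\xi''\dot p^2,\qquad
 (1-a\eta')\ddot q=2\eta'\dot a\dot q+a\eta''\dot q^2.
\]
Substitute these into $\ddot T=T_{pp}\dot p^2+2T_{pq}\dot p\dot q+T_{qq}\dot q^2+T_p\ddot p+T_q\ddot q$. For large $M$, the terms containing $\xi''$ or $\eta''$ have nonpositive sum. This leaves
\[
 \ddot T\le2\dot p\dot q+C\delta\bigl(Y\dot p^2+X\dot q^2+|\dot p\dot q|\bigr).
\]
With $r_1=\dot p/X$ and $r_2=\dot q/Y$, we conclude for small $\delta$ that
\[
 \frac{\ddot T}{T}-\Bigl(\frac{\dot T}{T}\Bigr)^2
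 \le2r_1r_2-(r_1+r_2)^2+C\delta(r_1^2+r_2^2)\le0.\qedhere
\]
\end{proof}

\begin{proposition}[Bending in a regular cell]\label{prop:cell}
Let $Q$ be regular and $D\ge1$. Take finitely many chords of $Q$ in general position, whose two sets of endpoints are $D$-close to the marginals of $\mu|_Q$. They can be replaced by polygonal arcs so that the total intersection count is unchanged for almost every $\ell\notin Q$, and equals $\mu(Q\cap\cX_\ell)+O(D)$ for almost every $\ell\in Q$.
\end{proposition}

\begin{proof}
Write $\mu|_Q=\nu_++\nu_-$ as in Lemma~\ref{lem:split}. By Lemma~\ref{lem:round}(a) with $K=2$, the endpoints on $I$ split into two sets that are $O(D)$-close to the marginals of $\nu_+$ and $\nu_-$. Split those on $J$ likewise. After $O(D)$ points are reassigned, corresponding sets have equal sizes. Now apply Lemma~\ref{lem:sweep} to each of $\nu_\pm$.

If $\ell\notin Q$, then one of $I,J$ lies entirely on one side of $\ell$. So the number of straight chords crossing $\ell$ does not depend on how the endpoints are matched.
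\end{proof}

\section{The Unrestricted Upper Bounds}

Bending corrects the error inside the cell containing $\ell$. It remains to choose endpoints so that all the other cells together contribute little.

Let $\cQ$ be a finite family of cells with disjoint interiors, and let $\nu$ be the restriction of $\mu$ to their union. A \emph{ranking} assigns to each cell a rank in $\{1,\dots,K\}$, subject to one rule: if distinct cells $Q,Q'$ have interior points $(u,v),(u',v')$ with $[u,v]\subset[u',v']$, then $Q$ has smaller rank than $Q'$. Let $\nu_k$ be the part of $\nu$ on cells of rank at most $k$. We obtain two chains of continuous functions on $[0,2]$:
\[
 F_k(x):=\nu_k\{u\le x\},\qquad G_k(x):=\nu_k\{v\le x\}.
\]

\begin{proposition}[Assembly]\label{prop:assemble}
Suppose that $D\ge1$ and that the ranked family $\cQ$ satisfies the following.
\begin{enumerate}[label=(\roman*),nosep]
\item Both chains have $D$-roundings whose top functions are $\lfloor F_K+\frac12\rfloor$ and $\lfloor G_K+\frac12\rfloor$.
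\item Each cell is regular or has mass at most $D$.
\item No cell meets $u=0$ or $u=1$ in its interior, and the cells in $\{0\le u\le1\}$ represent sets of lines that are disjoint up to null sets.
\end{enumerate}
Let $\nu^*$ be the part of $\nu$ in $\{0\le u\le1\}$, viewed as a measure on lines. Then some finite union $S$ of segments satisfies $\#(\ell\cap S)=\nu^*(\cX_\ell)+O(D)$ for almost every $\ell$.
\end{proposition}

\begin{proof}
For $A,B\in[0,2]$, put $H(A,B):=\nu\{u>A,\ v\le B\}$. We have
\[
 G_k(B)-F_k(A)=\nu_k\{u>A,\ v\le B\}-\nu_k\{u\le A,\ v>B\}\le H(A,B).
\]
Call a cell \emph{inner} if its interior meets $\{u>A,\ v<B\}$, and \emph{outer} if its interior meets $\{u<A,\ v>B\}$. An inner cell has smaller rank than every other outer cell, and a cell is both only if $(A,B)$ is interior to it.

If $(A,B)$ is interior to no cell, equality holds above when $k$ is the largest rank of an inner cell, or $0$ if there is none. If $(A,B)$ is interior to $Q$, then taking $k$ one less than the rank of $Q$ loses at most $\nu(Q)$. By (i) and (ii), the function
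\[
 H'(A,B):=\max_{0\le k\le K}\bigl(G'_k(B)-F'_k(A)\bigr)
\]
therefore satisfies
\begin{equation}\label{eq:skeleton}
 H'-H=O(D)\quad\text{outside the interiors of the regular cells.}
\end{equation}
The roundings are step functions, and the top ones have unit jumps. We move the jumps slightly into general position, which preserves \eqref{eq:skeleton}.

Next, for $A<A'$ and $B<B'$,
\begin{equation}\label{eq:super}
 H'(A,B')+H'(A',B)-H'(A,B)-H'(A',B')\ge0.
\end{equation}
This is the standard fact that maximizing over one variable preserves supermodularity~\cite{Topkis}. To check it, let $k$ and $k'$ attain the maxima at $(A,B)$ and $(A',B')$. Use $\max(k,k')$ at $(A,B')$ and $\min(k,k')$ at $(A',B)$. The left side of \eqref{eq:super} is then at least the increment of $F'_{k'}-F'_k$ from $A$ to $A'$ if $k\le k'$, and at least that of $G'_k-G'_{k'}$ from $B$ to $B'$ otherwise. Both are nonnegative.

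Since $H'$ is an integer-valued step function, the left side of \eqref{eq:super} counts the points of a finite set $P$ in $(A,A']\times(B,B']$. In each variable $H'$ is monotone with jumps of size at most $1$, so no horizontal or vertical line carries two points. The same expression with $H$ in place of $H'$ gives the $\nu$-measure of the rectangle. Thus $P$ has error $O(D)$ on every rectangle with no corner interior to a regular cell.

Keep the points of $P$ with $0<u<1$ and $u<v<u+1$, and draw their chords. Among these pairs, the ones crossing a line $\ell$ with endpoints $A<B$ in $(0,1)$ are those in
\[
 \bigl((0,A)\times(A,B)\bigr)\cup\bigl((A,B)\times(B,A+1)\bigr)\cup\bigl((B,1)\times(A+1,B+1)\bigr).
\]
Of the corners of these rectangles, only $(A,B)$ and $(B,A+1)$ can be interior to a cell, and both represent $\ell$. If $\ell$ lies in no regular cell, its error is therefore $O(D)$.

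Otherwise, by (iii), $\ell$ lies in exactly one regular cell $Q$. For each of the three rectangles $R$, subtract the error on $R\cap Q$ from the error on $R$. Any corner interior to $Q$ cancels, so \eqref{eq:skeleton} shows that the pairs outside $Q$ have total error $O(D)$.

For each regular cell $Q=I\times J$, the rectangles $I'\times J$ and $I\times J'$ inside it have their corners on $\partial Q$. So Proposition~\ref{prop:cell} applies to $P\cap Q$. Apply it in every regular cell in $\{0\le u\le1\}$. This makes the error from the cell containing $\ell$ equal to $O(D)$, and leaves the contributions of the other cells unchanged.

Finally, delete the degenerate pairs, none of which lies in a regular cell. As in the proof of Theorem~\ref{thm:upper}, those counted for $\ell$ lie in boundedly many null rectangles, whose corners are pairs of points on one boundary segment. By \eqref{eq:skeleton}, the deletion costs $O(D)$.
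\end{proof}

To treat an arbitrary boundary we need a decomposition with few ranks.

\begin{lemma}[Subdividing an arc]\label{lem:grid}
Let $0<\delta,\eps_0<\frac12$, and let $J_0=[z,z']$ have length at most $\frac12$. Then $J_0$ can be divided into $O_{\Omega,\eps_0}(\log^2(1/\delta))$ intervals $J$, each of which has length at most $\delta$ or has the following properties. It lies in the interior of $J_0$, and for every $u\in(z'-1,z)$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\delta+\sin\beta(u,\cdot)$ varies by a factor of at most $2$ in the interior of $J$;
\item $\osc_J\psi(u,\cdot)\le\eps_0\bigl(\delta+\min(\sin\alpha,\sin\beta)(u,v)\bigr)$ for every interior point $v$ of $J$.
\end{enumerate}
The same holds with the roles of the two endpoints of a chord exchanged.
\end{lemma}

\begin{proof}
Set aside intervals of length $\delta$ at both ends of $J_0$. On the rest, let $h$ be a primitive of $1/(c_\Omega\min(v-z,z'-v))$. Then $h$ increases by $O_\Omega(\log(1/\delta))$ in total, and $1/t(u,v)\le h'(v)$ for all $u\in[z'-1,z]$.

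Put $\beta_-(v)=\beta(z,v)$ and $\beta_+(v)=\alpha(v,z')$. Monotonicity of $\psi$ gives $\beta_-\le\beta(u,\cdot)\le\pi-\beta_+$, so
\begin{equation}\label{eq:betapm}
 \sin\beta(u,\cdot)\ge\tfrac2\pi\min(\beta_-,\beta_+).
\end{equation}
By \eqref{eq:density}, as measures in $v$,
\begin{equation}\label{eq:dtheta}
 0\le d\theta\le d\beta_-+\beta_-\,dh,\qquad
 0\le d\theta\le-d\beta_++\beta_+\,dh.
\end{equation}
Consequently $h$, $h+\log(\delta+\beta_-)$ and $h-\log(\delta+\beta_+)$ are nondecreasing, and each increases by $O_\Omega(\log(1/\delta))$. Fix a small absolute constant $\eps_1$. Cut into $O_\Omega(\log(1/\delta))$ intervals $J'$ in whose interiors all three functions increase by at most $\eps_1$.

Inside such a $J'$, the functions $\log(\delta+\beta_\pm)$ vary by at most $\eps_1$. By \eqref{eq:dtheta} and \eqref{eq:betapm}, $\theta$ varies there by at most $C\eps_1(\delta+\sin\beta(u,v))$, for any interior point $v$. Also $\psi(u,\cdot)$ varies by at most $\eps_1\sup\sin\beta$, and $\log t(u,\cdot)$ by at most $\eps_1$. Hence $\delta+\sin\beta$ and $t$ each vary by a factor of at most $2$ in $J'$. This gives (a) for all subintervals.

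Divide $J'$ into two end intervals of length at most $\delta$ and $O(\eps_2^{-1}\log(1/\delta))$ intervals $J$ with $|J|\le\eps_2\dist(J,\partial J')$. Let $J^-$ and $J^+$ be the left and right components of $J'\setminus J$. The weight $w=(\delta+\sin\beta)/t$ varies by a factor of at most $4$ in $J'$, so
\[
 \osc_J\psi(u,\cdot)\le\int_Jw\le4\eps_2\min_\pm\int_{J^\pm}w.
\]
Recall that $\int_{J'}dv/t\le1$ and $\partial_v\alpha=\sin\beta/t$. For interior points $v$ of $J$ it follows that
\[
 \int_{J^-}w\le\delta+\alpha(u,v),\qquad
 \int_{J^+}w\le\delta+\pi-\alpha(u,v),\qquad
 \int_{J^\pm}w\le2\bigl(\delta+\sin\beta(u,v)\bigr).
\]
Taking $\eps_2=\eps_0/8$ proves (b). The last assertion follows by reflecting $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Put $\delta=1/\kappa$ and $\eps_0=\eps/16$. For every dyadic subinterval of $[0,1]$ longer than $\delta$, form the square $I_0\times J_0$ from its left and right halves. These squares cover the triangle, except for pairs lying in a single dyadic interval of length at most $\delta$. The excepted chords that cross a given generic line have mass at most $4$, because by \eqref{eq:density} the chords with an endpoint in an arc of length $\delta$ have mass at most $2\kappa\delta$.

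Subdivide $I_0$ and $J_0$ by Lemma~\ref{lem:grid}, and let $\cQ$ consist of all the resulting products $Q=I\times J$. If $I$ or $J$ has length at most $\delta$, then $\mu(Q)\le2$.

Otherwise, put $m=\delta+\min(\sin\alpha,\sin\beta)$. When only $v$ moves inside $Q$, the change in $\alpha$ equals the change in $\psi$. So (a) and (b) show that $m$ changes by a factor of at most $2$, and the same holds when only $u$ moves. Thus, in the interior of $Q$,
\[
 \sup m\le4\inf m,\qquad \osc_Q\psi\le8\eps_0\inf m.
\]
If $\inf m\ge2\delta$, then $m(Q)\ge\frac12\inf m$ and $Q$ is regular. If not, then $\min(\sin\alpha,\sin\beta)\le8\delta$ in $Q$, and \eqref{eq:density} gives $\mu(Q)=O(\kappa\delta^2)=O(1)$.

Number the pieces of $I_0$ and of $J_0$ outward from their common endpoint. Rank the cells first by increasing size of their square, and then by the sum of their two numbers. This is a ranking, because an interval that straddles the midpoint of a dyadic interval belongs to its square or to a larger square. The number of ranks is $K=O_\Omega(\log^3\kappa)$.

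By Lemma~\ref{lem:round}(a), Proposition~\ref{prop:assemble} applies with $D=O_\Omega(\log\log\kappa)$. It yields $S$ with $E_\kappa(S)=O_\Omega(\log\log\kappa)$, and Lemma~\ref{lem:length}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:length}(c), it is enough to achieve $E_\kappa=O_\Omega(1)$. A single cell $Q$ is easy to treat if it is regular or if $\mu|_Q$ is sweepable. Take $\lfloor\mu(Q)\rfloor$ endpoints on each arc, $O(1)$-close to the marginals. Proposition~\ref{prop:cell} or Lemma~\ref{lem:sweep} then gives arcs with count $\mu(Q\cap\cX_\ell)+O(1)$ for almost every $\ell$. For $\ell\notin Q$ this holds because both the count and the mass are determined by the marginals.

\emph{Polygons.} It suffices to show that $\mu|_Q$ is sweepable for each of the finitely many cells formed by two sides.

Suppose that the lines containing the sides meet. Take their intersection as the origin, and let the upper side of a chord be the side containing the origin. Write chords as $1-\langle w,\cdot\rangle$ with $w\in\R^2$. In this chart $d\lambda=|w|^{-3}\,dw$, and $Q$ is a convex set $U$. If $e_1,e_2$ are the directions of the two sides from the origin, then
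\[
 T(w)=\mu\bigl(U\cap(w+V)\bigr),\qquad V=\{w':\langle w',e_1\rangle\ge0,\ \langle w',e_2\rangle\ge0\}.
\]
Since $|w|^{3/2}$ is convex, Theorem~\ref{thm:borell} shows that $T$ is quasi-concave on $U$. The lower endpoints are distinct and admissible chords are nondegenerate, even when the sides are adjacent. So $\mu|_Q$ is sweepable.

If the sides are parallel, make them vertical and use the chart $y=ax+b$. The density is $(1+a^2)^{-3/2}$, and the same argument applies.

\emph{Doubling curvature.} Implied constants here depend on $\Omega$. A doubling measure on $\R$ has no atoms and full support, so $\Omega$ is strictly convex with $C^1$ boundary. Doubling also implies that $\tau_j(x):=\tau([x-2^{-j},x+2^{-j}])$ satisfies $\tau_{j+1}\le(1-c)\tau_j$ for some $c>0$. We claim that
\begin{equation}\label{eq:doubling}
 \sin\alpha\asymp\sin\beta\asymp\tau([u,v]),\qquad t\asymp v-u
 \qquad(0<v-u\le\tfrac34).
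\end{equation}
When $\tau([u,v])\le\pi/2$, we have $\alpha\le\tau([u,v])$ and
\[
 t\sin\alpha=\int_u^v\sin(\theta(s)-\theta(u))\,ds
 \ge\frac{v-u}{2}\cdot\sin\tau\Bigl(\Bigl[u,\frac{u+v}{2}\Bigr]\Bigr).
\]
Doubling then gives the claim for $\alpha$, and $\beta$ is symmetric. In the remaining range $v-u$ is bounded below, and the claim follows by compactness.

Call a dyadic square $2^{-j}([p,p+1]\times[q,q+1])$, with $p,q\in\Z$, \emph{far} if $q-p\ge n_0$. By \eqref{eq:density} and \eqref{eq:doubling}, a far square in $\{v-u\le\frac34\}$ has $\osc_Q\psi\le C_\Omega m(Q)/n_0$. Fix $n_0\ge3$ so large that all these squares are regular. Fix $j_0$ with $2^{j_0}\ge8n_0$, and put $j_1=j_0+\lceil\log_2\kappa\rceil$.

The pairs of dyadic arcs of level $j_0$ whose indices have cyclic distance at least $n_0$ form $O_\Omega(1)$ regular cells. We treat these singly, as above.

Let $\cQ$ consist of the far squares in $[-1,3]^2$ of levels $j_0<j\le j_1$ whose dyadic parents are not far. Children of far squares are far, so these squares have disjoint interiors. They satisfy $n_0\le q-p<2n_0$. Those in $\{0\le u\le1\}$ represent each remaining chord once, apart from some chords with $v-u\le1/\kappa$. The latter contribute mass $O(1)$ to each $\cX_\ell$.

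Rank $\cQ$ by decreasing $j$, and then by increasing $q-p$. Enlarging an interval can only make its square far at an earlier level, or increase $q-p$ at the same level, so this is a ranking. There are $n_0$ ranks on each level.

Every $x\in[0,2]$ lies in each projection of at least one and at most $n_0$ squares of each level, since the squares with $q-p=n_0$ all qualify. By \eqref{eq:density} and \eqref{eq:doubling}, the squares of level $j$ contribute density $\asymp\kappa\tau_j(x)^2$ to each marginal at $x$. These densities decay geometrically in $j$. Hence there is $m=O_\Omega(1)$ with
\[
 F_{k-m}\preceq\tfrac12F_k,\qquad G_{k-m}\preceq\tfrac12G_k\qquad(m<k\le K).
\]
By Lemma~\ref{lem:round}(b), Proposition~\ref{prop:assemble} applies with $D=O_\Omega(1)$.
\end{proof}

\section{Further Comments}

The order of the full-chord discrepancy is now known for every convex body. For unrestricted sets in a general body, a gap remains between the trivial lower bound $\frac12$ of~\cite{Steinerberger} and $O(\log\log L)$. Theorem~\ref{thm:bounded} does not cover curved bodies with corners, such as the Reuleaux triangle.

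The only unbounded loss in Theorem~\ref{thm:loglog} comes from rounding chains of polylogarithmic length. It disappears when the ranks carry geometrically decaying weights. By Schmidt's theorem it cannot be removed for arbitrary chains. A proof of bounded discrepancy for all bodies along these lines would therefore need either a better choice of cells, or a way of bending chords from many cells together.

\end{document}
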